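\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}

\title{Decomposing hypergraphs of bounded hereditary threshold degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{threshold degree} of a hypergraph is the least degree of a polynomial whose sign tells whether a set of vertices contains a hyperedge. Minsky and Papert showed that it is large for a hypergraph consisting of many hyperedges, each with many private vertices. We prove that this is the only obstruction once hyperedges may be deleted: if among any $m$ hyperedges one has at most $k$ private vertices, then the threshold degree is less than $9m^2(k+1)$, whatever the number and the sizes of the hyperedges. The bound follows from a decomposition theorem. As consequences, we obtain a Helly-type theorem for threshold degree and a dichotomy: every hereditary class of monotone DNF formulas is either learnable in polynomial time or as hard to learn as general DNF. We also show that the largest threshold degree of a $k$-Sperner hypergraph is exactly $2\lfloor k/2\rfloor+1$. These results extend to all degrees the theorem that $1$-Sperner hypergraphs are threshold.
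\end{abstract}

\section{Introduction}

This paper describes the hypergraphs that have low threshold degree and keep it when hyperedges are deleted. In degree one they are essentially the $1$-Sperner hypergraphs of Boros, Gurvich, and Milani\v c~\cite{BGM}. We first recall that case and the relevant facts about higher degrees.

\subsection{Background}

A \emph{hypergraph} $\cH=(V,E)$ consists of a finite set $V$ of vertices and a family $E$ of subsets of $V$, its hyperedges. A \emph{partial hypergraph} of $\cH$ is a hypergraph $(V,E')$ with $E'\subseteq E$. A set $X\subseteq V$ is \emph{dependent} if it contains a hyperedge, and \emph{independent} otherwise. The dependent sets are the true points of the monotone DNF formula $\bigvee_{e\in E}\bigwedge_{v\in e}x_v$. For a polynomial $P$ in the variables $x_v$, $v\in V$, we write $P(X)$ for its value at the characteristic vector of $X$.

\bigskip
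\noindent{\bf Threshold degree.}
A real polynomial $P$ \emph{separates} $\cH$ if $P(X)\ge 0$ holds exactly for the dependent sets $X$. The \emph{threshold degree} $\theta(\cH)$ is the least degree of a separating polynomial. The hypergraphs with $\theta(\cH)\le1$ are the \emph{threshold hypergraphs}.

The notion goes back to Minsky and Papert~\cite{MP}. They proved that a DNF formula with $d$ disjoint terms of size $4d^2$ has threshold degree at least $d$. Klivans and Servedio~\cite{KS} proved that a formula with $n$ variables and $s\ge 2$ terms of size at most $w$ has threshold degree $O(\sqrt w\log s)$, and also $O(n^{1/3}\log s)$. These bounds nearly settle the worst case, but they do not tell which formulas have small degree.

\bigskip
\noindent{\bf $k$-Sperner hypergraphs.}
Following~\cite{BGM}, a hypergraph is \emph{$k$-Sperner}, for an integer $k\ge 1$, if
\[
1\le\min\{|e\setminus f|,|f\setminus e|\}\le k
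\]
for all distinct hyperedges $e,f$. It is \emph{dually Sperner} if this minimum is always at most $1$.

\begin{theorem}[Chiarelli and Milani\v c~\cite{CM}]\label{thm:CM}
If $\cH$ is dually Sperner, then $\theta(\cH)\le1$.
\end{theorem}

Boros, Gurvich, and Milani\v c~\cite{BGM} found a recursive decomposition of $1$-Sperner hypergraphs and derived from it a constructive proof of Theorem~\ref{thm:CM}. They also proved that these hypergraphs are \emph{equilizable}: their hyperedges are the binary solutions of one linear equation with positive coefficients. Since every graph is $2$-Sperner, they did not expect a useful decomposition for $k\ge2$. Nagy and Patk\'os~\cite{NP} later bounded the number of hyperedges of a $k$-Sperner hypergraph by the polynomial method.

Theorem~\ref{thm:CM} has an easy converse. The function $x_1x_2\vee x_3x_4$ is not threshold. Hence all partial hypergraphs of $\cH$ are threshold if and only if $\cH$ is dually Sperner. Our aim is a counterpart of this characterization in higher degrees.

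\subsection{The main definitions}

The \emph{hereditary threshold degree} of $\cH$ is
\[
\theta^*(\cH)=\max\{\theta(\cH') : \cH'\text{ is a partial hypergraph of }\cH\}.
\]
In a given family of hyperedges, a vertex is \emph{private} to a member if it belongs to that member and to no other.

\begin{definition}
An \emph{$(m,r)$-moonflower} is a family of $m$ hyperedges, each of which has at least $r$ private vertices. A hypergraph is \emph{$(m,r)$-free} if it contains no $(m,r)$-moonflower. We denote by $\varphi(\cH)$ the largest $p\ge0$ such that $\cH$ contains a $(p,p)$-moonflower.
\end{definition}

The name is due to Lovett, Meka, and Wang~\cite{LMW}, who study the case $r=1$. In that case a bound on the threshold degree is immediate. A minimal transversal with at least $m$ vertices yields an $(m,1)$-moonflower, so an $(m,1)$-free hypergraph has a conjunctive normal form with clauses of size less than $m$. This argument fails for $r\ge2$. For instance, the $1$-Sperner hypergraph whose hyperedges are $n$ singletons and one further $n$-set disjoint from them has both a large hyperedge and large minimal transversals.

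\subsection{Our results}

\noindent{\bf The decomposition theorem.}
We show that every $(m,k+1)$-free hypergraph has an ordered list of vertex sets, each of size $O(m^2(k+1))$, with the following property. For any $X\subseteq V$, the first set on the list that avoids $X$ meets every hyperedge with more than $2k$ vertices outside $X$; see Theorem~\ref{thm:decomposition}.

\bigskip
\noindent{\bf Consequences.}
From this theorem we obtain the following.
\begin{enumerate}[a)]
\item Every $(m,k+1)$-free hypergraph has threshold degree less than $9m^2(k+1)$; see Theorem~\ref{thm:degree}. The same bound holds for DNF formulas with negations.

\item The parameters $\theta^*$ and $\varphi$ are polynomially equivalent. This is our main result: every hypergraph satisfies
\[
\left\lfloor\frac{\sqrt{\varphi(\cH)}+1}{2}\right\rfloor\le\theta^*(\cH)<9(\varphi(\cH)+1)^3;
\]
see Theorem~\ref{thm:main}.

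\item If every $d+1$ hyperedges form a hypergraph of threshold degree at most $d$, then the whole hypergraph has threshold degree $O(d^4)$. For fixed $d$, a separating polynomial of this degree can be found in polynomial time without linear programming; see Corollary~\ref{cor:helly}.

\item In a hereditary class of hypergraphs, the threshold degree is either bounded or reaches $\Omega(n^{1/3})$ on $n$ vertices. In the first case the class is learnable in polynomial time, and in the second it is as hard to learn as general DNF; see Theorem~\ref{thm:dichotomy}.
\end{enumerate}

For $k$-Sperner hypergraphs a separate argument gives the optimal degree $2\lfloor k/2\rfloor+1$, together with an analogue of equilizability; see Theorem~\ref{thm:sperner}.

Several of our tools are known. Nagy and Patk\'os~\cite{NP} used the polynomials of Section~\ref{sec:bonferroni}, with the hyperedges ordered by size. Our lists are a variant of Rivest's decision lists~\cite{Rivest}, and the conversion of a decision list into a polynomial by geometric weights is standard; see, e.g.,~\cite{KS}. Knop, Lovett, McGuire, and Yuan~\cite{KLMY} relate hitting sets of monomials to disjoint sensitive blocks, with bounds that involve the logarithm of the number of monomials. The new step here is the construction of a list whose sets have size independent of both $|V|$ and $|E|$.

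We do not determine the optimal bound in a). For $m\ge3$ it is at least $m(k+1)-1$ by Example~\ref{ex:parity}, so a factor of order $m$ remains open.

\subsection{Interrelations between the classes}

The $(2,2)$-free hypergraphs are exactly the dually Sperner ones. For $m\ge2$, the class of $(m,k+1)$-free hypergraphs contains:
\begin{itemize}
\item the hypergraphs in which all hyperedges, or all their complements, have size at most $k$;
\item the hypergraphs with fewer than $m$ hyperedges;
\item the unions of $m-1$ hypergraphs that are $k$-Sperner, since two of any $m$ hyperedges come from the same one.
\end{itemize}
On the other hand, the complete $n$-uniform hypergraph on $2n$ vertices is threshold and contains a $(p,p)$-moonflower whenever $p^2\le n$. Thus $\theta^*$ cannot be replaced by $\theta$ in the lower bound in b).

\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:prelim} contains the polynomials we need and the lower bounds. Section~\ref{sec:sperner} treats $k$-Sperner hypergraphs. We prove the decomposition theorem in Section~\ref{sec:decomposition} and apply it in Section~\ref{sec:applications}.

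\section{Polynomials and lower bounds}\label{sec:prelim}

Since polynomials in the variables $x_v$ are evaluated only at binary vectors, we may take them to be multilinear. A multilinear polynomial with integer values at all binary vectors has integer coefficients.

\subsection{Bonferroni polynomials}\label{sec:bonferroni}

For an integer $r\ge0$, put
\[
b_r(y)=\prod_{j=1}^r\left(1-\frac yj\right).
\]
Then $b_r(0)=1$, and $b_r(y)=(-1)^r\binom{y-1}{r}$ for integers $y\ge1$. In particular, $b_r$ vanishes at $1,\ldots,r$. If $r$ is odd, then $b_r$ is non-increasing on the non-negative integers and non-positive on the positive ones.

As $|e\setminus X|=\sum_{v\in e}(1-x_v)$, the function $X\mapsto b_r(|e\setminus X|)$ is an integer-valued polynomial of degree at most $r$. It detects containment among the sets that nearly contain $e$:
\begin{equation}\label{eq:detect}
\text{if }|e\setminus X|\le r,\quad\text{then}\quad
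b_r(|e\setminus X|)=\begin{cases}1,&\text{if }e\subseteq X,\\0,&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Two lower bounds}

Both arguments in this subsection are due to Minsky and Papert~\cite{MP}. We include them for completeness.

\begin{lemma}\label{lem:MP}
If the hyperedges of $\cH$ form a $(d,(2d-1)^2)$-moonflower, where $d\ge1$, then $\theta(\cH)\ge d$.
\end{lemma}

\begin{proof}
Let $P$ separate $\cH$. After adding a small positive constant, we may assume that $P$ is positive on dependent sets and negative on independent ones. Put $r=(2d-1)^2$ and choose a set $B_i$ of $r$ private vertices in the $i$-th hyperedge.

For $s\in\{0,\ldots,2d\}$, let $t_i=(s-2i+1)^2\le r$. Obtain $X_s$ from $V$ by deleting a uniformly random $t_i$-subset of each $B_i$, independently. Then $X_s$ is dependent exactly when some $t_i$ is zero, that is, when $s$ is odd.

Expand $P$ in the variables $1-x_v$. A monomial with a variable outside $\bigcup_iB_i$ vanishes at $X_s$. Any other monomial, with $a_i$ variables from $B_i$, has expectation $\prod_i\binom{t_i}{a_i}/\binom r{a_i}$. Hence the expectation of $P(X_s)$ is a polynomial in $s$ of degree at most $2\deg P$. It changes sign at least $2d$ times, so $\deg P\ge d$.
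\end{proof}

\begin{example}\label{ex:parity}
For $r\ge1$, let $\cQ_r$ have vertices $u_1,v_1,\ldots,u_r,v_r$. Its hyperedges are the sets that contain exactly one vertex of each pair $\{u_i,v_i\}$ and an even number of the $v_i$. Then:
\begin{enumerate}[(i)]
\item $\theta(\cQ_r)\ge r$;
\item if $r=2\lfloor k/2\rfloor+1$ with $k\ge 1$, then $\cQ_r$ is $k$-Sperner;
\item if $m\ge3$ and $r=m(k+1)-1$, then $\cQ_r$ is $(m,k+1)$-free.
\end{enumerate}
\end{example}

\begin{proof}
(i) Substitute $x_{v_i}=y_i$ and $x_{u_i}=1-y_i$ in a separating polynomial. The resulting polynomial $Q$ is non-negative at the binary vectors of even weight and negative at the others. So $\sum_y(-1)^{y_1+\cdots+y_r}Q(y)>0$. This sum is zero for every polynomial of degree less than $r$.

(ii) Two distinct hyperedges differ on a positive even number of pairs. As $r$ is odd, this number is at most $r-1\le k$.

(iii) In a family of at least three hyperedges, if one vertex of a pair is private, then the other lies in at least two members. So the family has at most $r<m(k+1)$ private vertices in total.
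\end{proof}

\section{$k$-Sperner hypergraphs}\label{sec:sperner}

For $k$-Sperner hypergraphs, it is enough to order the hyperedges by size.

\begin{lemma}\label{lem:sperner}
Let $k$ be odd and let $\cH$ be $k$-Sperner. There is an integer polynomial $P$ of degree at most $k$ that equals $1$ on the hyperedges, is at least $1$ on the dependent sets, and is at most $0$ on the independent sets.
\end{lemma}

\begin{proof}
List the hyperedges as $e_1,\ldots,e_N$ with $|e_1|\le\cdots\le|e_N|$. For $i<j$ we have $1\le|e_i\setminus e_j|\le k$, so $b_k(|e_i\setminus e_j|)=0$. For $i>j$ we have $|e_i\setminus e_j|\ge1$, so $b_k(|e_i\setminus e_j|)\le0$. Therefore the recursion
\[
\lambda_j=1-\sum_{i>j}\lambda_i\,b_k(|e_i\setminus e_j|)\qquad(j=N,N-1,\ldots,1)
\]
defines positive integers. Put $P(X)=\sum_i\lambda_i\,b_k(|e_i\setminus X|)$. By construction, $P(e_j)=1$ for all $j$. No summand decreases when $X$ grows, so $P\ge1$ on dependent sets. On an independent set all summands are non-positive.
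\end{proof}

\begin{theorem}\label{thm:sperner}
For every $k$-Sperner hypergraph $\cH$ there is an integer polynomial of degree at most $2\lfloor k/2\rfloor+1$ that is negative on the independent sets, zero on the hyperedges, and positive on the other dependent sets. For every $k\ge1$, some $k$-Sperner hypergraph has threshold degree exactly $2\lfloor k/2\rfloor+1$.
\end{theorem}

\begin{proof}
A $k$-Sperner hypergraph is also $(k+1)$-Sperner, so for the first statement we may assume that $k$ is odd. The complements of the hyperedges form a $k$-Sperner hypergraph as well. Let $P$ and $\overline P$ be the polynomials given by Lemma~\ref{lem:sperner} for $\cH$ and for this hypergraph, respectively. Choose an integer $W>\max_X|1-\overline P(X)|$ and put
\[
R(X)=W\,(P(X)-1)+1-\overline P(V\setminus X).
\]
If $X$ is a hyperedge, then $R(X)=0$. If $X$ is independent, then $P(X)\le0$, and hence $R(X)<0$. If $X$ properly contains a hyperedge, then $P(X)\ge1$. Moreover, no hyperedge contains $X$, so $\overline P(V\setminus X)\le0$, and hence $R(X)>0$.

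The second statement follows from the first and Example~\ref{ex:parity}.
\end{proof}

For $k=1$ and $E\ne\emptyset$, the polynomial $R$ is linear. Every variable has a positive coefficient in it, because every vertex lies in a given hyperedge or in its complement. This recovers the result of~\cite{BGM} that $1$-Sperner hypergraphs are threshold and equilizable.

\section{Decomposition theorem}\label{sec:decomposition}

\begin{definition}
A \emph{$(D,r)$-decomposition} of $\cH=(V,E)$ is a list $Z_1,\ldots,Z_N$ of subsets of $V$ of size at most $D$, with $Z_N=\emptyset$, that has the following property. If $X\subseteq V$ and $Z_i$ is the first set on the list disjoint from $X$, then every hyperedge $e$ disjoint from $Z_i$ satisfies $|e\setminus X|\le r$.
\end{definition}

Such a list splits the subsets of $V$ into classes according to the index $i$. On the $i$-th class, the hyperedges that meet $Z_i$ are never contained in $X$, and \eqref{eq:detect} applies to all the others.

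We need a lemma that extracts a moonflower from an approximate one.

\begin{lemma}\label{lem:cleaning}
Let $k\ge0$ and $M\ge1$. Let $e_1,\ldots,e_M$ be hyperedges, and let $P_i\subseteq e_i$ be sets of size $2k+1$ such that
\begin{enumerate}[(i)]
\item $e_j\cap P_i=\emptyset$ whenever $i<j$, and
\item $|e_i\cap(P_{i+1}\cup\cdots\cup P_M)|\le2k$ for all $i$.
\end{enumerate}
Then some $m>M/3$ of these hyperedges form an $(m,k+1)$-moonflower.
\end{lemma}

\begin{proof}
By (i), the hyperedges $e_i$ are distinct and the sets $P_i$ are pairwise disjoint. Start with $I=\emptyset$. For $j=1,\ldots,M$ in turn, add $j$ to $I$ if
\[
\sum_{i\in I,\ i<j}|e_i\cap P_j|\le k.
\]
Note that $1\in I$. For each rejected index the sum is at least $k+1$, so (ii) gives
\[
(k+1)(M-|I|)\le\sum_{i\in I}\sum_{j>i}|e_i\cap P_j|\le2k|I|<2(k+1)|I|.
\]
Hence $|I|>M/3$.

Let $j\in I$. The hyperedges $e_i$ with $i\in I$ and $i<j$ together cover at most $k$ vertices of $P_j$, and those with $i>j$ cover none. Thus $e_j$ has at least $k+1$ private vertices in the family $\{e_i:i\in I\}$.
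\end{proof}

\begin{theorem}\label{thm:decomposition}
Let $m\ge2$ and $k\ge0$. Every $(m,k+1)$-free hypergraph $\cH=(V,E)$ has a $(D,2k)$-decomposition with
\[
D=(2k+1)\binom{3m-3}{2}.
\]
For fixed $m$ and $k$, such a decomposition can be computed in polynomial time.
\end{theorem}

\begin{proof}
Put $\kappa=2k+1$ and $M=3m-3$. We say that a set $S\subseteq V$ \emph{captures} a hyperedge $e$ if $|e\cap S|\ge\kappa$.

\medskip
\noindent\emph{The list.}
Call a sequence $\sigma=(S_1,\ldots,S_{M-1})$ of subsets of $V$ \emph{admissible} if $|S_i|\le(M-i)\kappa$ for all $i$. Its union $Z(\sigma)$ has at most $\kappa\binom M2=D$ vertices. For $1\le i\le M$, let $E_i(\sigma)$ be the set of hyperedges disjoint from $S_1\cup\cdots\cup S_{i-1}$.

Fix a linear order of the subsets of $V$, to be used for breaking ties. Let $\sigma$ and $\sigma'$ be distinct admissible sequences, and let $i$ be the first position where their entries $S_i$ and $S_i'$ differ. Then $E_i(\sigma)=E_i(\sigma')$. We let $\sigma$ precede $\sigma'$ if $S_i$ captures more members of $E_i(\sigma)$ than $S_i'$ does, or if they capture equally many and $S_i$ comes first in the fixed order. This is a lexicographic order in which the order on each entry depends only on the preceding entries, so it is linear.

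List the sets $Z(\sigma)$ in this order, and stop at the first empty set. There is one, since the sequence of empty sets is admissible. There are at most $(|V|+1)^D$ admissible sequences, and two of them can be compared in polynomial time. This proves the algorithmic claim. It remains to show that the list is a decomposition.

\medskip
\noindent\emph{The choice of sequence.}
Let $X\subseteq V$ and put $Y=V\setminus X$. Let $\sigma=(S_1,\ldots,S_{M-1})$ be the first admissible sequence with $Z(\sigma)\subseteq Y$, so that $Z(\sigma)$ is the first set on the list disjoint from $X$. Write $E_i=E_i(\sigma)$. Then $E=E_1\supseteq\cdots\supseteq E_M$, and the following holds for every $i<M$.
\begin{quote}
$(*)$\quad If $Q\subseteq Y$ and $|Q|\le(M-i)\kappa$, then $S_i$ captures at least as many members of $E_i$ as $Q$ does.
\end{quote}
Indeed, otherwise replacing $S_i$ by $Q$ would give an earlier admissible sequence whose union lies in $Y$.

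We must show that every $e\in E_M$ satisfies $|e\cap Y|\le2k$. Suppose instead that some $e_M\in E_M$ has at least $\kappa$ vertices in $Y$, and choose $P_M\subseteq e_M\cap Y$ with $|P_M|=\kappa$.

\medskip
\noindent\emph{The moonflower.}
For $i=M-1,M-2,\ldots,1$ we construct a hyperedge $e_i\in E_i$ and a set $P_i\subseteq e_i\cap S_i$ of size $\kappa$ such that
\[
Q_i=P_{i+1}\cup\cdots\cup P_M
\]
does not capture $e_i$.

Assume that $P_{i+1},\ldots,P_M$ have been chosen. They lie in $Y$, and $|Q_i|\le(M-i)\kappa$. Let $A$ and $B$ be the sets of members of $E_i$ captured by $S_i$ and by $Q_i$, respectively. By $(*)$, we have $|A|\ge|B|$. The hyperedge $e_M$ lies in $E_i$ and contains $P_M\subseteq Q_i$, so it belongs to $B$. It is disjoint from $S_i$, so it does not belong to $A$. Consequently there is a hyperedge $e_i\in A\setminus B$. Take any $\kappa$ vertices of $e_i\cap S_i$ as $P_i$. This completes the construction.

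If $i<j$, then $e_j\in E_j$ is disjoint from $S_i$, and hence from $P_i$. Also $|e_i\cap Q_i|\le2k$ for all $i<M$. So Lemma~\ref{lem:cleaning} applies. It gives a family of more than $M/3=m-1$ hyperedges, each with at least $k+1$ private vertices. Any $m$ of them form an $(m,k+1)$-moonflower, a contradiction.
\end{proof}

\section{Applications of the decomposition theorem}\label{sec:applications}

\subsection{Separating polynomials of bounded degree}

A decomposition reduces the degree of every weighted threshold of the monomials $\prod_{v\in e}x_v$, $e\in E$.

\begin{proposition}\label{prop:polynomial}
Let $\cH=(V,E)$ have a $(D,r)$-decomposition. For all integers $t$ and $c_e$, $e\in E$, there is an integer polynomial $P$ of degree at most $D+r$ such that for every $X\subseteq V$,
\[
P(X)\ge0\quad\Longleftrightarrow\quad\sum_{e\in E,\ e\subseteq X}c_e\ge t.
\]
In particular, $\theta^*(\cH)\le D+r$.
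\end{proposition}

\begin{proof}
Let $Z_1,\ldots,Z_N$ be the decomposition, and put
\[
g_i(X)=\prod_{v\in Z_i}(1-x_v),\qquad
h_i(X)=1-2t+2\sum_{e\in E,\ e\cap Z_i=\emptyset}c_e\,b_r(|e\setminus X|).
\]
Let $W=2+2|t|+2(|V|+1)^r\sum_e|c_e|$, so that $|h_i(X)|\le W-1$ for all $i$ and $X$. Define
\[
P=\sum_{i=1}^NW^{N-i}g_ih_i.
\]
This polynomial has degree at most $D+r$.

Fix $X$, and let $Z_i$ be the first set on the list disjoint from $X$. Then $g_i(X)=1$, and $g_j(X)=0$ for $j<i$. A hyperedge that meets $Z_i$ is not contained in $X$, and \eqref{eq:detect} applies to all other hyperedges. Therefore
\[
h_i(X)=1+2\Bigl(\sum_{e\in E,\ e\subseteq X}c_e-t\Bigr).
\]
This is an odd integer, and it is positive exactly when $\sum_{e\subseteq X}c_e\ge t$. The terms of $P(X)$ with $j>i$ have total absolute value at most
\[
(W-1)\sum_{j>i}W^{N-j}=W^{N-i}-1.
\]
Hence $P(X)$ has the same sign as $h_i(X)$.

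For the last statement, let $E'\subseteq E$. Take $t=1$, and put $c_e=1$ for $e\in E'$ and $c_e=0$ otherwise.
\end{proof}

\begin{theorem}\label{thm:degree}
Let $m\ge2$ and $k\ge0$. Every $(m,k+1)$-free hypergraph $\cH$ satisfies
\[
\theta^*(\cH)\le(2k+1)\binom{3m-3}{2}+2k<9m^2(k+1).
\]
For fixed $m$ and $k$, a separating polynomial of at most this degree can be computed in polynomial time.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:decomposition} and Proposition~\ref{prop:polynomial}. For fixed $m$ and $k$ the list has polynomial length, so the numbers $W^{N-i}$ have polynomially many digits. Each product $g_ih_i$ has bounded degree and can be expanded in polynomial time.
\end{proof}

The theorem also applies to a DNF formula with negations in which, among any $m$ terms, one has at most $k$ literals that occur in none of the other $m-1$. Regard the literals as vertices, and then substitute $1-x$ for the variable that represents the negation of $x$.

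\subsection{A characterization of bounded hereditary threshold degree}

\begin{theorem}\label{thm:main}
Every hypergraph $\cH$ satisfies
\[
\left\lfloor\frac{\sqrt{\varphi(\cH)}+1}{2}\right\rfloor\le\theta^*(\cH)<9(\varphi(\cH)+1)^3.
\]
\end{theorem}

\begin{proof}
Let $p=\varphi(\cH)$. If $p=0$, then $\cH$ has no non-empty hyperedge and $\theta^*(\cH)=0$. So let $p\ge1$. As $\cH$ is $(p+1,p+1)$-free, the upper bound is Theorem~\ref{thm:degree} with $m=p+1$ and $k=p$.

Put $d=\lfloor(\sqrt p+1)/2\rfloor$. Then $1\le d\le p$ and $(2d-1)^2\le p$. Any $d$ members of a $(p,p)$-moonflower therefore form a partial hypergraph to which Lemma~\ref{lem:MP} applies.
\end{proof}

The lower bound is sharp up to a logarithmic factor. Indeed, $p$ disjoint hyperedges of size $p$ give $\varphi=p$ and, by the bound from~\cite{KS} quoted in the introduction, $\theta^*=O(\sqrt p\log p)$. In the upper bound the exponent $3$ cannot be replaced by a number smaller than $2$, by Example~\ref{ex:parity} with $m=k+1$.

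Theorem~\ref{thm:CM} can be read as saying that a hypergraph is threshold as soon as every two of its hyperedges form a threshold hypergraph. The following statement is its counterpart in higher degrees.

\begin{corollary}\label{cor:helly}
Let $d\ge1$. If every partial hypergraph of $\cH$ with $d+1$ hyperedges has threshold degree at most $d$, then
\[
\theta^*(\cH)<9(d+1)^2(2d+1)^2.
\]
For fixed $d$, there is a polynomial-time algorithm that, given any hypergraph, finds either $d+1$ hyperedges that form a hypergraph of threshold degree greater than $d$, or a separating polynomial of degree less than $9(d+1)^2(2d+1)^2$.
\end{corollary}

\begin{proof}
A $(d+1,(2d+1)^2)$-moonflower has threshold degree greater than $d$ by Lemma~\ref{lem:MP}. If one exists, it is found by inspecting all sets of $d+1$ hyperedges. If none exists, apply Theorem~\ref{thm:degree} with $m=d+1$ and $k+1=(2d+1)^2$.
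\end{proof}

\subsection{A dichotomy for hereditary classes}

To \emph{contract} a vertex is to remove it from the vertex set and from all hyperedges. In the DNF formula this sets a variable to $1$. We call a class of hypergraphs \emph{hereditary} if it is closed under isomorphism, deletion of hyperedges, contraction of vertices, and addition of isolated vertices.

By \emph{learning} a class we mean learning the corresponding Boolean functions from random examples in the distribution-free PAC model, with no restriction on the form of the hypothesis.

\begin{theorem}\label{thm:dichotomy}
Let $\cC$ be a hereditary class of hypergraphs.
\begin{enumerate}[(i)]
\item If $\varphi$ is bounded on $\cC$, then so is $\theta$, and $\cC$ can be learned in polynomial time.
\item Otherwise, for all large $n$, the class $\cC$ contains an $n$-vertex hypergraph of threshold degree $\Omega(n^{1/3})$. Moreover, a polynomial-time learning algorithm for $\cC$ would give one for all DNF formulas.
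\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{thm:main}, there is a constant $d$ such that $\theta\le d$ on $\cC$. A member of $\cC$ with $n$ vertices is thus a linear threshold function of the at most $(n+1)^d$ monomials of degree at most $d$. Linear threshold functions can be learned in time polynomial in the dimension~\cite{BEHW}.

(ii) For every $p$, some member of $\cC$ contains a $(p,p)$-moonflower. Delete all hyperedges except some members of the moonflower, contract all vertices except chosen private ones, and add isolated vertices. This shows that $\cC$ contains every hypergraph whose hyperedges are non-empty and pairwise disjoint. Taking $d=\lfloor(n/4)^{1/3}\rfloor$ disjoint hyperedges of size $(2d-1)^2$ gives the degree bound, by Lemma~\ref{lem:MP}.

The last claim is the substitution argument of Kearns, Li, Pitt, and Valiant~\cite{KLPV}. Consider a DNF formula with at most $s$ non-empty terms in $n$ variables. Map an example $x$ to the vector of length $2ns$ that consists of $s$ copies of
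\[
(x_1,\ldots,x_n,1-x_1,\ldots,1-x_n).
\]
Let the $j$-th term read its literals from the $j$-th copy. The formula becomes a monotone one with pairwise disjoint terms, and its hypergraph belongs to $\cC$. A hypothesis for the new formula, composed with this map, is a hypothesis for the original formula with the same error.
\end{proof}

\end{document}
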